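\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathcal{F}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\rC}{{\mathrm{C}}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[Tensor algebras and local conjugacy]{A short proof of the isomorphism
theorem for tensor algebras of topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
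We give a short proof of the theorem of Davidson and Roydor that the tensor
algebra of a compact topological graph determines the graph up to local
conjugacy, and of its converse for base spaces of dimension at most one.
Isomorphisms are not assumed to be continuous. The proof also shows, in every
dimension, that an algebraic isomorphism between two such algebras forces the
existence of a completely isometric one.
\end{abstract}

\maketitle

\section{Introduction}

Katsura's topological graphs \cite{K} provide a common setting for directed
graphs and dynamical systems. Each has a C*-correspondence, and hence a tensor
algebra in the sense of Muhly and Solel \cite{MS1}. A basic question is how
much of the graph this algebra remembers.

For directed graphs it remembers everything, by work of Solel \cite{Sol} and
of Katsoulis and Kribs \cite{KK}. Davidson and Katsoulis recovered a single map
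up to conjugacy \cite{DK2}, and a finite family of maps up to piecewise
conjugacy \cite{DK}. Davidson and Roydor \cite[Theorems 4.5 and 5.5]{DR} then
treated compact topological graphs. Their result is that algebraic isomorphism
of the tensor algebras implies local conjugacy, and that local conjugacy implies
completely isometric isomorphism when the base space has dimension at most one.
Bilich \cite{B} has shown that the second implication fails in dimension two.

The proof of the first implication in \cite{DR} rests on a description of the
character space, analytic families of nest representations, and zero sets of
functions of several complex variables. It also uses boundedness of the
isomorphism, a point raised by Kakariadis and Shalit \cite{KS}. The proof of the
second constructs a special open cover and reglues the graph one transposition
at a time.

Another approach, going back to Muhly and Solel \cite{MS2}, recovers the
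correspondence from the first Fourier coefficient of an isomorphism. The
obstacle is the constant term, which may be non-zero when there are loops.
Kakariadis and Katsoulis \cite{KaK} overcame this for isometric isomorphisms
and large classes of multivariable systems. Dor-On \cite{D} removed the constant
term from bounded isomorphisms, for weighted partial systems, by analyzing the
character space. Katsoulis and Ramsey \cite{KR} removed it from completely
isometric isomorphisms, for multivariable systems, by constructing M\"obius
automorphisms. They asked whether algebraic isomorphisms also determine the
correspondence, and Bilich \cite[Theorem 5.6]{B} proved this for classical
systems without fixed points. Once the correspondence is known, Frausino, Ng and
Sims \cite[Section 4]{FNS} obtain local conjugacy by linear algebra.

In this paper we prove both theorems of \cite{DR} without modifying the
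isomorphism or the graphs. An isomorphism gives a derivation from the first
algebra onto the second correspondence. The open mapping theorem shows that
this derivation is bounded, whether or not the isomorphism is. It then restricts
to a bimodule map which is invertible on each fibre, and local conjugacy is read
off from a determinant. For the converse, we simply add up the local
conjugacies, using a partition of unity with suitable phases. Beyond the Fock
space construction, only textbook facts are needed. The argument also answers the
question of Katsoulis and Ramsey for unital commutative coefficient algebras,
with fixed points allowed.

\section{Preliminaries}

As in the two theorems of \cite{DR}, all graphs are compact. Thus
$E=(E^0,E^1,r,s)$, where $E^0$ and $E^1$ are compact Hausdorff spaces,
$r:E^1\to E^0$ is continuous, and $s:E^1\to E^0$ is a local homeomorphism.
Neither map need be surjective. The fibres of $s$ are finite. Each $u\in E^0$
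has an open neighbourhood $U$ with continuous sections $e_1,\dots,e_m:U\to E^1$
of $s$, where $m\ge0$, whose images are open and partition $s^{-1}(U)$. We call
them the \textit{sheets} over $U$. To find $U$, take disjoint open
neighbourhoods of the points of $s^{-1}(u)$ on which $s$ is injective,
intersect their images, and delete the image of the compact set of remaining
edges.

The C*-correspondence $\X(E)$ over $\rC(E^0)$ is the space $\rC(E^1)$ with
\[
 (fxg)(e)=f(r(e))\,x(e)\,g(s(e)) \qand
 \ip{x,y}(v)=\sum_{s(e)=v}\overline{x(e)}\,y(e).
\]
On the Fock space $\F(E)=\rC(E^0)\oplus\bigoplus_{n\ge1}\X(E)^{\otimes n}$, let
$f\in\rC(E^0)$ act by left multiplication and let $x\in\X(E)$ act by
$\eta\mapsto x\otimes\eta$. Both actions are isometric, and we identify $f$ and
$x$ with these operators. Then $fxg$ has the same meaning as before, and
$x^*y=\ip{x,y}$. The \textit{tensor algebra} $\T(E)_+$ is the norm closed
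algebra generated by $\rC(E^0)$ and $\X(E)$. Its unit is $1\in\rC(E^0)$.

A \textit{polynomial} is a finite sum $a=\sum a_n$, where $a_0\in\rC(E^0)$ and,
for $n\ge1$, $a_n$ is a sum of products of $n$ elements of $\X(E)$. Put
$\alpha_\lambda(a)=\sum\lambda^na_n$. For $|\lambda|=1$ this is conjugation by
the unitary which acts as $\lambda^n$ on the $n$th summand of $\F(E)$. So the
maximum principle gives $\|\alpha_\lambda(a)\|\le\|a\|$ for $|\lambda|\le1$.
Hence these maps extend to unital endomorphisms of $\T(E)_+$. For each
$a\in\T(E)_+$, the function $\lambda\mapsto\alpha_\lambda(a)$ is continuous on
the closed unit disc and analytic inside. Its first two Taylor coefficients
define contractions
\[
 P_E=\alpha_0:\T(E)_+\to\rC(E^0) \qand D_E:\T(E)_+\to\X(E),
\]
which take a polynomial to $a_0$ and $a_1$ respectively. The map $P_E$ is a
homomorphism, and
\begin{equation}\label{E:product}
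 D_E(ab)=D_E(a)P_E(b)+P_E(a)D_E(b).
\end{equation}

The following consequence of compactness is standard.

\begin{lemma}\label{L:frame}
There are $\xi_1,\dots,\xi_n\in\X(E)$ such that $x=\sum_i\xi_i\ip{\xi_i,x}$ for
all $x\in\X(E)$. Moreover $\ker P_E=\sum_i\xi_i\T(E)_+$, with no closure taken.
\end{lemma}

\begin{proof}
Using a partition of unity on $E^1$, choose $\xi_i\ge0$ with $\sum_i\xi_i^2=1$
so that $s$ is injective on each $\supp\xi_i$. Then $\xi_i\ip{\xi_i,x}$ is the
function $e\mapsto\xi_i(e)^2x(e)$, which proves the first claim.

If $a=xb$ with $x\in\X(E)$ and $b\in\T(E)_+$, then
$\xi_i^*a=\ip{\xi_i,x}b$. Hence
\[
 \xi_i^*a\in\T(E)_+ \qand a=\sum_i\xi_i(\xi_i^*a).
\]
Such products span a dense subspace of $\ker P_E$, so both statements hold for
every $a\in\ker P_E$. The reverse inclusion holds because $P_E(\xi_i)=0$.
\end{proof}

Next we describe bimodule maps as fields of matrices.

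\begin{lemma}\label{L:matrix}
Let $E$ and $F$ have the same base space $X$. The $\rC(X)$-bimodule maps
$T:\X(E)\to\X(F)$ are exactly the maps
\[
 (Tx)(e')=\sum_{s_E(e)=s_F(e')}k(e',e)\,x(e),
\]
where $k$ is continuous on $\{(e',e)\in F^1\times E^1:s_F(e')=s_E(e)\}$ and
$k(e',e)=0$ whenever $r_F(e')\ne r_E(e)$.
\end{lemma}

\begin{proof}
A bimodule map satisfies $Tx=\sum_i(T\xi_i)\ip{\xi_i,x}$. This is the stated
formula with $k(e',e)=\sum_i(T\xi_i)(e')\overline{\xi_i(e)}$. Since $x$ can take
arbitrary values on a fibre, the identity $T(fx)=fT(x)$ says that
\[
 k(e',e)\big(f(r_E(e))-f(r_F(e'))\big)=0 \quad\text{for all } f\in\rC(X).
\]
This is the vanishing condition. Conversely, given $k$, one sees on the sheets
that $Tx$ is continuous, and the module identities are immediate.
\end{proof}

For $v\in X$, let $T_v:\ell^2(s_E^{-1}(v))\to\ell^2(s_F^{-1}(v))$ be the operator
with matrix entries $k(e',e)$. It takes the restriction of $x$ to the
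restriction of $Tx$. We call $T$ \textit{nonsingular} if every $T_v$ is
bijective.

\section{Recovering the base space}

By an isomorphism we mean a bijective homomorphism of complex algebras, with no
continuity assumed. Recall that characters of a Banach algebra are automatically
contractive. We write $\delta_v$ for evaluation at $v$. As in \cite{DK,DR}, the
base space is found using the fact that a real analytic-disc function is
constant: a holomorphic function on the disc with real values cannot vary. But
there is no need to determine the characters.

\begin{lemma}\label{L:base}
Let $\gamma:\T(E)_+\to\T(F)_+$ be an isomorphism. Then $P_F\gamma$ and
$P_E\gamma^{-1}$ are contractive, and they restrict to mutually inverse
isomorphisms between $\rC(E^0)$ and $\rC(F^0)$.
\end{lemma}

\begin{proof}
Composing either map with a point evaluation gives a character, so both maps are
contractive. Fix $v\in E^0$ and a real valued $f\in\rC(E^0)$. Let
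$\theta=\delta_vP_E\gamma^{-1}$, and set
\[
 g(\lambda)=\theta\big(\alpha_\lambda(\gamma(f))\big)
 \quad\text{for } |\lambda|\le1 .
\]
As $\theta$ is bounded, $g$ is continuous on the closed disc and analytic inside.
Each $\theta\alpha_\lambda\gamma$ restricts to a character of $\rC(E^0)$, so $g$
is real valued, and therefore constant. Thus
\[
 (P_E\gamma^{-1}P_F\gamma(f))(v)=g(0)=g(1)=f(v).
\]
By linearity, $P_E\gamma^{-1}P_F\gamma$ is the identity on $\rC(E^0)$. Now
interchange $E$ and $F$.
\end{proof}

Gelfand duality now gives the following.

\begin{corollary}\label{C:base}
There is a homeomorphism $\tau:E^0\to F^0$ such that
$P_F\gamma(f)=f\circ\tau^{-1}$ for all $f\in\rC(E^0)$.
\end{corollary}

Given $\gamma$, we use $\tau$ to identify $E^0$ and $F^0$ with one space $X$.
Then both $P_F\gamma$ and $P_E\gamma^{-1}$ are the identity on $\rC(X)$.

\section{Local conjugacy}

The next lemma is the main step. In effect it computes $I/I^2$ for the ideal
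$I=\ker P_F\gamma$ in each of the two algebras. Bell and Zhang \cite{BZ} use
such quotients to study ungraded isomorphisms of graded algebras, and
the passage from one-sided to two-sided invertibility by finiteness also appears
in \cite{KaK}.

\begin{lemma}\label{L:key}
Let $\gamma:\T(E)_+\to\T(F)_+$ be an isomorphism, and identify the base spaces as
above. Then there is a nonsingular bimodule map $T:\X(E)\to\X(F)$.
\end{lemma}

\begin{proof}
Write $A=\T(E)_+$ and $\ep=P_F\gamma$. By Lemma~\ref{L:base}, $\ep$ is a
contractive idempotent homomorphism of $A$ onto $\rC(X)\subset A$. Define
\[
 \partial:A\to\X(F),\qquad \partial(a)=D_F\gamma\big(a-\ep(a)\big).
\]
Then $\partial$ vanishes on $\rC(X)$. Applying \eqref{E:product} to
$\gamma(a)\gamma(b)$ and to $\gamma(\ep(a))\gamma(\ep(b))$, and subtracting, we
get
\begin{equation}\label{E:derivation}
 \partial(ab)=\partial(a)\ep(b)+\ep(a)\partial(b).
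\end{equation}
Hence $T=\partial|_{\X(E)}$ is a bimodule map. Also $\partial$ is surjective,
because
\begin{equation}\label{E:onto}
 \ep(\gamma^{-1}(y))=0 \qand \partial(\gamma^{-1}(y))=y
 \quad\text{for } y\in\X(F).
\end{equation}

We claim that $\partial$ is bounded. Take $\xi_1,\dots,\xi_n\in\X(F)$ from
Lemma~\ref{L:frame}, and let $b_i=\gamma^{-1}(\xi_i)$. The bounded linear map
$(a_i)\mapsto\sum_ib_ia_i$ takes $A\oplus\dots\oplus A$ onto
$\gamma^{-1}(\ker P_F)=\ker\ep$, which is closed. By the open mapping theorem,
there is a constant $C$ such that every $a\in A$ can be written as
\[
 a=\ep(a)+\sum_ib_ia_i \quad\text{with}\quad \|a_i\|\le C\|a\|.
\]
Now \eqref{E:derivation} and \eqref{E:onto} give
$\partial(a)=\sum_i\xi_i\ep(a_i)$, which proves the claim.

The range of $T$ is a bimodule, so $\{a\in A:\partial(a)\in\ran T\}$ is a
subalgebra by \eqref{E:derivation}. It contains $\rC(X)$ and $\X(E)$, so it is
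dense. Since $\partial$ is bounded and surjective, $T$ has dense range.
Restriction to a fibre is a continuous surjection of $\X(F)$ onto the finite
dimensional space $\ell^2(s_F^{-1}(v))$. So every $T_v$ is surjective, and in
particular $|s_E^{-1}(v)|\ge|s_F^{-1}(v)|$. The same argument applied to
$\gamma^{-1}$ gives the opposite inequality. Thus every $T_v$ is bijective.
\end{proof}

We recall \cite[Definition 4.3]{DR}.

\begin{definition}
The graphs $E$ and $F$ are \textit{locally conjugate} if their base spaces can be
identified by a homeomorphism so that the following holds. Every vertex has an
open neighbourhood $U$ admitting a homeomorphism $h:s_E^{-1}(U)\to s_F^{-1}(U)$
with $s_Fh=s_E$ and $r_Fh=r_E$.
\end{definition}

The remaining step is the linear algebra of \cite[Section 4]{FNS}; see also
\cite{B}.

\begin{theorem}\label{T:main}
Compact topological graphs $E$ and $F$ with algebraically isomorphic tensor
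algebras are locally conjugate.
\end{theorem}

\begin{proof}
Take $T$ from Lemma~\ref{L:key}, with entries $k(e',e)$, and fix $u\in X$. Since
$T_u$ is bijective, $E$ and $F$ have the same number of sheets over a small
neighbourhood $U$ of $u$. Call them $e_1,\dots,e_m$ and $e'_1,\dots,e'_m$. If
$m=0$ there is nothing to prove. Otherwise some term in the expansion of
$\det T_u$ is non-zero. So after renumbering, $k(e'_i(u),e_i(u))\ne0$ for all
$i$. Shrink $U$ so that $k(e'_i(v),e_i(v))\ne0$ for all $i$ and all $v\in U$. By
Lemma~\ref{L:matrix}, $r_Fe'_i=r_Ee_i$ on $U$. Hence $h(e_i(v))=e'_i(v)$ defines
the required homeomorphism.
\end{proof}

\section{The converse}

We first recall why it is enough to find a nonsingular map, rather than a
unitary one. This use of the polar decomposition is well known; compare
\cite{D,KR}.

\begin{lemma}\label{L:polar}
Let $E$ and $F$ have the same base space, and let $T:\X(E)\to\X(F)$ be a
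nonsingular bimodule map. Then $\X(E)$ and $\X(F)$ are unitarily equivalent;
that is, there is a bijective bimodule map $W:\X(E)\to\X(F)$ which preserves
inner products.
\end{lemma}

\begin{proof}
Let $W_v$ be the unitary $T_v(T_v^*T_v)^{-1/2}$. When the edges with source $v$
are grouped by their ranges, $T_v$ is block diagonal, and hence so is $W_v$.
Relative to the sheets over an open set, $T_v$ is a continuous invertible matrix
function of $v$, so $W_v$ is continuous as well. By Lemma~\ref{L:matrix}, the
matrices $W_v$ and $W_v^*$ define mutually inverse bimodule maps. They preserve
inner products because each $W_v$ is unitary.
\end{proof}

The covering dimension of $X$ is at most one if every finite open cover has a
finite open refinement in which no point lies in three sets. As in \cite{DK,DR},
this means that only two permutations need to be reconciled at any point. Since
we ask only for invertibility, a linear combination will do.

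\begin{lemma}\label{L:sum}
Suppose that $E$ and $F$ are locally conjugate, and identify their base spaces
with $X$ accordingly. If $\dim X\le1$, then there is a nonsingular bimodule map
$T:\X(E)\to\X(F)$.
\end{lemma}

\begin{proof}
Choose an open cover $U_1,\dots,U_n$ of $X$, with no point in three of the sets,
and homeomorphisms $h_j:s_E^{-1}(U_j)\to s_F^{-1}(U_j)$ preserving sources and
ranges. Let $(\phi_j)$ be a partition of unity with $\supp\phi_j\subset U_j$. Fix
a complex number $\omega$ of modulus one which is not a root of unity, and set
\[
 Tx=\sum_{j=1}^n\omega^j\,(x\phi_j)\circ h_j^{-1}.
\]
Here the $j$th term is extended by zero off $s_F^{-1}(U_j)$. It is continuous,
since it vanishes off the closed set $s_F^{-1}(\supp\phi_j)$. As each $h_j$
preserves sources and ranges, $T$ is a bimodule map.

Fix $v\in X$. When $v\in U_j$, let $H_j$ be the unitary induced by the bijection
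$h_j:s_E^{-1}(v)\to s_F^{-1}(v)$. If only one $\phi_j(v)$ is non-zero, then
$T_v=\omega^jH_j$ is bijective. Otherwise exactly two are non-zero, say
$\phi_j(v)$ and $\phi_l(v)$, and
\[
 T_v=\omega^l\phi_l(v)\,H_j\big(H_j^{-1}H_l-\mu I\big),
 \quad\text{where } \mu=-\omega^{j-l}\,\frac{\phi_j(v)}{\phi_l(v)} .
\]
The eigenvalues of the permutation matrix $H_j^{-1}H_l$ are roots of unity. But
$\mu/|\mu|=-\omega^{j-l}$ is not a root of unity, so $\mu$ is not an eigenvalue.
Thus $T_v$ is bijective.
\end{proof}

We can now state the full result. It contains \cite[Theorem 5.5]{DR}.

\begin{theorem}\label{T:converse}
For compact topological graphs $E$ and $F$, consider these statements:
\begin{enumerate}[\em(i)]
\item there is an algebraic isomorphism of $\T(E)_+$ onto $\T(F)_+$;
\item $\X(E)$ and $\X(F)$ are unitarily equivalent, after the base spaces are
identified by some homeomorphism;
\item there is a completely isometric isomorphism of $\T(E)_+$ onto $\T(F)_+$;
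\item $E$ is locally conjugate to $F$.
\end{enumerate}
The first three are always equivalent, and they imply the fourth. If
$\dim E^0\le1$, then all four are equivalent.
\end{theorem}

\begin{proof}
Lemmas~\ref{L:key} and~\ref{L:polar} show that (i) implies (ii). Given a unitary
equivalence $W$, the map $\id\oplus\bigoplus_{n\ge1}W^{\otimes n}$ is a unitary
from $\F(E)$ onto $\F(F)$. Conjugation by it is completely isometric, and takes
$f\in\rC(X)$ to $f$ and $x\in\X(E)$ to $Wx$. So (ii) implies (iii), which
trivially implies (i). Theorem~\ref{T:main} says that (i) implies (iv). Finally,
if $\dim E^0\le1$, then (iv) implies (ii) by Lemmas~\ref{L:sum}
and~\ref{L:polar}.
\end{proof}

\end{document}
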